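\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\xind}{x-ind}

\begin{document}

\title{The cross-index of a union through monotone functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the union theorem of Bui, Daneshpajouh and Karasev. It states that a free $G$-poset $P$ covered by invariant subposets $A$ and $B$ satisfies $\xind P\le \xind A+2(\xind B+1)$, and even $\xind P\le \xind A+\xind B+1$ when $G=\mathbb Z_2$. We observe that an upper bound on the cross-index amounts to a monotone integer-valued function with a unique maximum on each orbit. Each inequality then follows from one explicit formula combining two such functions. The proof uses no induction and no further decomposition of the poset, and neither the group nor the poset has to be finite.
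\end{abstract}

\section{Introduction}

Many problems in combinatorics and discrete geometry are solved by proving that a certain equivariant map does not exist; see Matou\v{s}ek's book~\cite{Mat}. A standard tool for this purpose is the topological index $\ind X$ of a $G$-space $X$, the least $n$ such that $X$ maps equivariantly to the join of $n+1$ copies of $G$. Its counterpart for posets is the cross-index. It was introduced for $G=\mathbb Z_2$ by Simonyi, Tardif and Zsb\'an~\cite{STZ} in their work on graph colorings, and was extended to $\mathbb Z_p$ by Alishahi~\cite{Ali} and to other groups by Bui and Daneshpajouh~\cite{BD}.

We first fix the terminology. Let $G$ be a non-trivial group with identity $e$. A \emph{$G$-poset} is a poset $(P,\preceq)$ on which $G$ acts by monotone (that is, order-preserving) maps. It is \emph{free} if $gx\ne x$ for all $x\in P$ and $g\ne e$. Subposets always carry the induced order, and a \emph{$G$-map} is a monotone equivariant map. The $G$-poset $Q_nG$ is the set $G\times\{0,\dots,n\}$, where $G$ multiplies the first coordinate from the left and $(g,i)\prec(h,j)$ means $i<j$. The two coordinates are called the \emph{sign} and the \emph{value}.

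\begin{definition}[\cite{STZ,BD}]
The \emph{cross-index} $\xind P$ of a $G$-poset $P$ is the least $n\ge0$ such that $P$ has a $G$-map to $Q_nG$. It is infinite if there is no such $n$.
\end{definition}

For invariant subcomplexes of a free $G$-complex one has the classical inequality $\ind(\mathcal K\cup\mathcal L)\le\ind\mathcal K+\ind\mathcal L+1$. Bui, Daneshpajouh and Karasev~\cite{BDK} asked whether the cross-index obeys the same rule, and found that the answer depends on the group. Our purpose is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.4]{BDK}}]\label{thm:main}
Suppose that a free $G$-poset $P$ is the union of $G$-invariant subposets $A$ and $B$.
\begin{itemize}
\item[(a)] For every non-trivial group $G$,
\[
\xind P\le \xind A+2(\xind B+1).
\]
\item[(b)] For $G=\mathbb Z_2$,
\[
\xind P\le \xind A+\xind B+1.
\]
\end{itemize}
\end{theorem}

The proof in~\cite[Sections 3.2 and 3.3]{BDK}, the only earlier one that we know of, begins with the case $\xind A=\xind B=0$. Elements are moved from $B$ to $A$, and $P$ is cut into three parts for (a) and into twelve parts for (b). The general case then requires a lemma that normalizes the levels of $A$, an induction on $\xind A$, and an iteration over the levels of $B$.

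We treat all values of $\xind A$ and $\xind B$ at once. Lemma~\ref{lem:peak} replaces the $G$-maps on $A$ and $B$ by two monotone integer-valued functions defined on the whole of $P$. Formulas~\eqref{eq:a} and~\eqref{eq:b} combine them using sums and maxima, so that the result is automatically monotone. What remains to be checked concerns one orbit at a time and does not involve the order of $P$.

The ingredients have familiar predecessors. Extending two maps to the whole space and then combining them is the usual way to prove subadditivity of the Krasnosel'skii genus~\cite[Chapter 7]{Rab}. Reading a sign from the position of a maximum is how a graph coloring bounds the cross-index of the Hom complex~\cite{STZ,AHM}. Formula~\eqref{eq:b} was suggested by the labelings by longest alternating sequences that are used with the lemmas of Tucker and Ky Fan; see~\cite{Zie} and, for the cross-index, \cite[Lemma 4]{AHM}. No result from these works or from~\cite{BDK} is assumed in our proofs.

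Both bounds are sharp, with $|G|\ge3$ in (a). For completeness, we verify this in Section~\ref{sec:sharp}, using the examples of~\cite{BDK}.

\section{Preliminary Observations}

In this section we describe the cross-index without reference to signs or equivariant maps.

\begin{definition}
Let $f$ be an integer-valued function on a free $G$-poset $P$. A point $p\in P$ is a \emph{peak} of $f$ if $f(p)>f(gp)$ for all $g\ne e$.
\end{definition}

Thus an orbit contains a peak exactly when $f$ attains its maximum over that orbit at a single point. For $G=\mathbb Z_2=\{\pm1\}$, this just says that $f(x)\ne f(-x)$.

\begin{lemma}\label{lem:peak}
Let $A$ be a $G$-invariant subposet of a free $G$-poset $P$, and let $n\ge0$. Then $\xind A\le n$ if and only if some monotone function $f\colon P\to\{0,\dots,n+1\}$ has a peak in every orbit contained in $A$.
\end{lemma}

\begin{proof}
Given a $G$-map $\psi\colon A\to Q_nG$, define a monotone function on $P$ by
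\[
f(x)=\max\{\,i+1:\ \psi(y)=(e,i)\text{ for some }y\in A\text{ with }y\preceq x\,\},
\]
where $\max\varnothing=0$. Every orbit in $A$ contains a point $p$ with $\psi(p)=(e,i)$ for some $i$, and then $f(p)\ge i+1$. If $g\ne e$, then $(e,j)\preceq\psi(gp)=(g,i)$ forces $j<i$, so $f(gp)\le i$. Hence $p$ is a peak.

Conversely, let $f$ be given. Each element of $A$ can be written uniquely as $gp$, where $g\in G$ and $p$ is a peak, and $f(p)\ge1$ because $G$ is non-trivial. So
\[
\psi(gp)=(g,\,f(p)-1)
\]
defines an equivariant map $A\to Q_nG$. If $p,q\in A$ are peaks and $gp\preceq hq$, then
\[
f(p)\le f(g^{-1}hq)\le f(q),
\]
and the second inequality is strict unless $g=h$. Hence $\psi(gp)\preceq\psi(hq)$.
\end{proof}

\section{Proofs of the Main Results}

\subsection{Cross-index of a union}

We are now ready to prove Theorem~\ref{thm:main}. We may assume that $m=\xind A$ and $n=\xind B$ are finite. Every orbit of $P$ lies in $A$ or in $B$, so Lemma~\ref{lem:peak} gives monotone functions
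\[
a\colon P\to\{0,\dots,m+1\},\qquad b\colon P\to\{0,\dots,n+1\}
\]
such that \emph{every orbit contains a peak of $a$ or a peak of $b$}. In each part we construct a single monotone function $f$ with a peak in every orbit, and apply the lemma to $P$ itself.

\begin{proof}[Proof of Theorem~\ref{thm:main} (a)]
Let $a_1(x)$ and $b_1(x)$ be the maxima of $a$ and $b$ on the orbit of $x$, and let
\[
b_2(x)=\max_{g\ne h}\,\min\{b(gx),b(hx)\}
\]
be the second largest value of $b$ on that orbit, counted with multiplicity. These three functions are monotone and constant on orbits. Therefore
\begin{equation}\label{eq:a}
f=\max\{\,a+2b_2,\ \ a_1+2b-1\,\}
\end{equation}
is monotone, and $0\le f\le (m+1)+2(n+1)$.

Fix an orbit. On it, the first term of~\eqref{eq:a} is $a$ plus a constant and has maximum $a_1+2b_2$. The second term is $2b$ plus a constant and has maximum $a_1+2b_1-1$.
\begin{itemize}
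\item If $b_1>b_2$, then $b$ has a peak in the orbit. The second maximum is strictly larger than the first, so this point is a peak of $f$.
\item If $b_1=b_2$, then $b$ has no peak in the orbit, so $a$ has one. The first maximum is strictly larger than the second, so this point is a peak of $f$.
\end{itemize}
By Lemma~\ref{lem:peak}, $\xind P\le m+2(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (b)]
Write $G=\{\pm1\}$ and put
\begin{equation}\label{eq:b}
f(x)=\max_{j\in\{0,\dots,b(x)\}}\Bigl(j+a\bigl((-1)^jx\bigr)\Bigr).
\end{equation}
Each term is monotone in $x$, and the range of $j$ grows with $x$. So $f$ is monotone, and $0\le f\le m+n+2$.

Fix an orbit $\{x,-x\}$.
\begin{itemize}
\item Suppose that $b$ has a peak in it, say $b(x)>b(-x)$. Choose $j\le b(-x)$ with $f(-x)=j+a((-1)^{j+1}x)$. Since $j+1\le b(x)$, we get
\[
f(x)\ge j+1+a\bigl((-1)^{j+1}x\bigr)>f(-x).
\]
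\item Otherwise $b(x)=b(-x)=k$, and $a$ has a peak $p$ in the orbit. Every term in the definitions of $f(x)$ and $f(-x)$ is at most $k+a(p)$, with equality exactly when $j=k$ and the argument of $a$ is $p$. Hence $(-1)^kp$ is a peak of $f$.
\end{itemize}
By Lemma~\ref{lem:peak}, $\xind P\le m+n+1$.
\end{proof}

\begin{remark}
When $m=n=0$, the functions $a$ and $b$ are the indicators of upward-closed sets $U$ and $V$, and~\eqref{eq:b} is the sum of the indicators of the nested sets
\[
(-U)\cap V\ \subseteq\ U\cup V.
\]
These two sets take the place of the twelve-part decomposition in~\cite[Theorem 3.15]{BDK}.
\end{remark}

\subsection{Sharpness of the bounds}\label{sec:sharp}

The proof of Theorem~\ref{thm:main} is complete, and we turn to the cases of equality. The examples and the pigeonhole argument below are due to Bui, Daneshpajouh and Karasev. In (a) it is enough to consider $\xind A\ge\xind B$, since otherwise exchanging $A$ and $B$ gives a better bound.

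\begin{proposition}[{\cite[Example 3.17 and Theorem 3.18]{BDK}}]
Let $m\ge n\ge0$. There are $P$, $A$ and $B$ as in Theorem~\ref{thm:main}, with $\xind A=m$ and $\xind B=n$, that give equality in (b) if $G=\mathbb Z_2$, and in (a) if $|G|\ge3$.
\end{proposition}

\begin{proof}
The \emph{join} of a sequence of $G$-posets, called its blocks, is their disjoint union with each block placed entirely below the next. Under a $G$-map from a join to $Q_NG$, different blocks receive disjoint sets of values. Indeed, if $x$ lies in a lower block than $y$, choose $g$ so that $gx$ and $y$ receive different signs. Then $gx\prec y$ forces the value of $gx$, which is that of $x$, to be smaller than the value of $y$.

In particular $\xind Q_kG=k$, since $Q_kG$ is a join of $k+1$ copies of $Q_0G$. For $G=\mathbb Z_2$, it suffices to split $Q_{m+n+1}G$ into its lowest $m+1$ and highest $n+1$ blocks.

Now let $g_1,g_2,g_3\in G$ be distinct. Let $T=G\times\{p,p',c_1,c_2,c_3,q,q'\}$, with $G$ acting on the first coordinate from the left and the order generated by
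\[
(g,p)\prec(g,c_i)\prec(g,q),\qquad (g,p')\prec(gg_i,c_i)\prec(g,q')
\qquad(g\in G,\ i=1,2,3).
\]
Put $T'=G\times\{p',q'\}$ and $T''=T\setminus T'$. Within each of $T'$ and $T''$, comparable elements have the same first coordinate.

We claim that every $G$-map $\psi\colon T\to Q_NG$ uses at least three values. If not, two orbits $G\times\{c_i\}$ and $G\times\{c_j\}$ with $i\ne j$ share a value, which is the least or the greatest value used. If it is the least, then
\[
\psi(g_i,p)=\psi(g_i,c_i)=\psi(e,p')=\psi(g_j,c_j)=\psi(g_j,p),
\]
contradicting equivariance. If it is the greatest, the same holds with $q,q'$ in place of $p,p'$.

Let $P$ be the join of $n+1$ copies of $T$ followed by $m-n$ copies of $Q_0G$. Every $G$-map from $P$ to $Q_NG$ uses at least $3(n+1)+(m-n)$ values, so $\xind P\ge m+2(n+1)$. Let $B$ be the union of the copies of $T''$, and let $A=P\setminus B$. Taking the first coordinate as the sign and the number of the block, counted from zero, as the value shows that $\xind A\le m$ and $\xind B\le n$. By Theorem~\ref{thm:main}(a), all three inequalities are equalities.
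\end{proof}

\section{Open Problems}

We end with a question that our formulas do not settle. Suppose that $P$ is a union of $k+1$ invariant subposets of cross-index zero. Applying Theorem~\ref{thm:main} $k$ times gives $\xind P\le k$ for $G=\mathbb Z_2$, which is attained by $Q_k\mathbb Z_2$. For $|G|\ge3$ it gives $\xind P\le2k$, while joins of copies of $T$ give examples with cross-index about $3k/2$. The following is essentially~\cite[Question 4.1]{BDK}, where it is phrased in terms of the simplicial index.

\begin{question}
Fix a finite group $G$ with $|G|\ge3$. As $k\to\infty$, how large can the cross-index of a free $G$-poset be if it is covered by $k+1$ invariant subposets of cross-index zero?
\end{question}

By Lemma~\ref{lem:peak}, such a cover exists exactly when there are $k+1$ upward-closed sets such that every orbit meets at least one of them in exactly one point.

\end{document}
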